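# A short proof of the classification of isolated singularities of the capillary equation with negative gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Li, Liu and Ma recently classified the isolated singularities of the equation $\operatorname{div}\big(Du/\sqrt{1+|Du|^2}\big)=-u$. We give a much shorter proof of their full theorem. We first prove the pointwise bound $|u|\le C/|x|$, after which a single blow-up suffices. A one-sided flux inequality centres the limit in all dimensions at once, including the critical dimension two. A first-order differential inequality gives the angular decay.

## 1. Introduction

Let $n\ge2$ and $k=n-1$. Let $u\in C^2(B_R\setminus\{0\})$, where $B_R\subset\mathbb R^n$, satisfy

$$\operatorname{div}\frac{Du}{\sqrt{1+|Du|^2}}=-u.\tag{1}$$

**Theorem** (Deng–Li–Liu–Ma [DLLM, Theorem 1.1]). *Exactly one of the following holds.*

**(i)** *$u$ is bounded near $0$. It has an extension in $W^{1,1}_{\rm loc}(B_R)$, unique up to null sets, which solves (1) in distributions on $B_R$. If $n\le7$, then $u$ has a unique continuous extension to $B_R$, and this represents the weak extension.*

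**(ii)** *$u(x)\to+\infty$ as $x\to0$, and, uniformly in direction,*

$$u(x)=\frac{n-1}{|x|}-\frac{n+3}{2(n-1)^2}|x|^3+O(|x|^5).\tag{2}$$

*For each $r_0\in(0,R)$ and all sufficiently large $t$, there is a smooth strictly convex body $K_t\Subset B_{r_0}$ with $0\in\operatorname{int}K_t$ such that*

$$E_t:=\{x\in B_{r_0}\setminus\{0\}:u(x)>t\}=\operatorname{int}K_t\setminus\{0\}.$$

*The reduced boundary of $E_t$ and its boundary relative to $B_{r_0}\setminus\{0\}$ both equal $\partial K_t$. For each $L>0$, the hypersurfaces*

$$\{(tx,\,t(u(x)-t)):0<|x|<r_0,\ |u(x)-t|<L/t\}$$

*converge as $t\to\infty$ to $\partial B_{n-1}\times\mathbb R$, smoothly and with multiplicity one, on every smaller slab.*

**(iii)** *$-u$ satisfies (ii).*

### Previous work

Concus and Finn [CF] constructed the radial singular solution and found its expansion. Its uniqueness among radial solutions was studied in [CF, BV] and proved by Nickolov [N]; see also Risler [R]. Without symmetry, Finn [F] showed that $u=o(1/|x|)$ implies boundedness. The Theorem is due to [DLLM], whose proof is the only earlier one we know.

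### What is new

Our contribution is the proof. It differs from that of [DLLM] in four ways.

1. **The bound $|u|\le C/|x|$ comes first** (Section 3). It follows from one integral identity and a height estimate of Serrin's type. In [DLLM] it is available only near the end.
2. **There is only one blow-up** (Section 4). The bound makes the rescaled subgraphs almost minimizers of perimeter away from the vertical axis, so textbook compactness applies. This replaces the logarithmic $BV$ profile decomposition, the Anzellotti pairings, the matching of ball clusters and the separate varifold analysis in [DLLM, §§3, 4, 6].
3. **Dimension two needs no separate treatment** (Section 5). To centre the limit, we need only the sign of one component of the horizontal flux. One cutoff function gives that sign. This replaces all of [DLLM, §5].
4. **Angular decay comes from differentiating one integral** (Section 6). This replaces the implicit function theorem, the Douglis–Nirenberg estimates and the further compactness argument in [DLLM, §7].

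Two short remarks add the expansion to all orders and a bounded singularity that is not classically removable.

We keep several ideas from [DLLM]: the use of the stress tensor to obtain a volume law, the rescaling in (ii), the use of Alexandrov's theorem and of the horizontal flux, and the support-function variables. Sections 6.3 and 7 are condensed versions of their arguments. No result of [DLLM] is assumed.

## 2. Preliminaries

### 2.1. Results used

We use the maximum principle, Schauder theory, the analyticity of solutions of analytic elliptic equations [Mo], and the five general facts below.

A set $A$ of locally finite perimeter is *$\Lambda$-minimal* in an open set $O\subset\mathbb R^{n+1}$ if

$$P(A;O')\le P(A';O')+\Lambda|A\triangle A'|$$

whenever $O'$ is open and $A\triangle A'\Subset O'\Subset O$. We normalize $A$ so that $\partial A$ is the support of its perimeter measure. Balls in $\mathbb R^{n+1}$ are written $\mathbf B_\rho$.

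**(T1) Density** [M, Theorem 21.11]. Let $A$ be $\Lambda$-minimal in $O$. If $\mathbf B_\rho\Subset O$ is centred on $\partial A$ and $\Lambda\rho<1$, then $|\mathbf B_\rho\setminus A|\ge c(n)\rho^{n+1}$.

**(T2) Compactness** [M, 21.13, 21.14, 26.3, 26.6]. A sequence of $\Lambda$-minimal sets in $O$ has a subsequence $A_j$ converging in $L^1_{\rm loc}$ to a $\Lambda$-minimal set $A$. The boundaries converge locally in the Hausdorff sense. Near each point of $\partial^*A$, the boundary $\partial A_j$ is eventually a single graph, converging in $C^{1,\gamma}$ for some $\gamma>0$. The perimeter measures converge weakly. Hence, by Reshetnyak's theorem [AFP, Theorem 2.39], boundary integrals of continuous, compactly supported functions of position and normal converge.

**(T3) Regularity** [M, 26.5, 28.1, 28.6]. If $A$ is $\Lambda$-minimal, then $\partial A$ is a $C^{1,\gamma}$ hypersurface outside a closed singular set. This set is empty if $n\le6$ and discrete if $n=7$. At a singular point, some blow-up of $A$ is a perimeter-minimizing cone that is singular at its vertex.

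**(T4) Monotonicity** [Si, §17]. Suppose a smooth hypersurface is properly embedded in $\mathbf B_\rho$, passes through the centre, and has mean curvature $|H|\le2/\rho$. Then its area is at least $c(n)\rho^n$.

**(T5) Alexandrov's theorem**, in the form of Delgadino and Maggi [DM, Theorem 1]. Let $\Omega\subset\mathbb R^n$ have finite volume and finite perimeter, and suppose that

$$\int_{\partial^*\Omega}\operatorname{div}_{\partial^*\Omega}X=\int_{\partial^*\Omega}X\cdot\nu_\Omega\qquad\text{for all }X\in C^1_c(\mathbb R^n;\mathbb R^n).\tag{3}$$

Then $\Omega$ is, up to a null set, a finite (possibly empty) union of disjoint open balls of radius $k$.

### 2.2. Notation and identities

By elliptic regularity, $u$ is smooth away from $0$. Fix any $r_0\in(0,R)$, put $B=B_{r_0}$, and restrict $u$ to $\overline B\setminus\{0\}$. Fix $t_0>\max\{2n,\max_{\partial B}|u|\}$. Integrals in $x$ with no stated domain are over $B\setminus\{0\}$. Constants $c,C>0$ may depend on $u$ and $r_0$. Put

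$$W=\sqrt{1+|Du|^2},\qquad T=\frac{Du}{W},\qquad S=W(I-T\otimes T),\qquad V(t)=|E_t|.$$

Then $|T|\le1$, $0\le S\le WI$, and $\operatorname{tr}S=kW+1/W$.

Let $U=\{(x,z):x\in B\setminus\{0\},\ z<u(x)\}$, and let $\Sigma$ be the graph of $u$. The *axis* is $\{0\}\times\mathbb R$. The outer normal of $U$ along $\Sigma$ is $N=(-T,1/W)$, and (1) says that $\Sigma$ has mean curvature $H=z$. On any hypersurface, the height $z$ and the vertical component $\alpha$ of the normal satisfy

$$\Delta z=-H\alpha,\qquad \Delta\alpha=\nabla H\cdot\nabla z-|\mathrm{II}|^2\alpha.\tag{4}$$

Extend $N$ to be independent of $z$. It is then a unit field with divergence $u(x)$. If $U\triangle A'\Subset O'\Subset(B\setminus\{0\})\times\mathbb R$, the divergence theorem gives

$$P(U;O')-P(A';O')\le\int_{O'}(\mathbf 1_U-\mathbf 1_{A'})\operatorname{div}N\le|U\triangle A'|\,\sup_{O'}|u|.\tag{5}$$

Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. Put $\chi_\varepsilon(x)=\chi(|x|/\varepsilon)$, so that $\int|D\chi_\varepsilon|=O(\varepsilon^k)\to0$.

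Testing (1) with $\chi_\varepsilon\psi F(u)$ and letting $\varepsilon\to0$ gives

$$\int\psi F'(u)\Big(W-\frac1W\Big)=\int F(u)\,(u\psi-T\cdot D\psi).\tag{6}$$

Here $0\le\psi\in C^1(\overline B)$, the function $F\in C^1(\mathbb R)$ is bounded, $\psi F(u)$ vanishes near $\partial B$, and $uF(u)\in L^1$. We also require that $F'\ge0$ or $F'(u)W\in L^1$, so that monotone or dominated convergence applies.

Finally, $S=WI-T\otimes Du$ satisfies $\operatorname{div}S=u\,Du$ and $S\,Du=T$. So for $f\in C_c^1((t_0,\infty))$,

$$\operatorname{div}\big(f(u)S\big)=f'(u)T+D\big(G(u)\big),\qquad G(t):=\int_0^tzf(z)\,dz.\tag{7}$$

Both $f(u)$ and $G(u)$ are bounded and vanish near $\partial B$.

## 3. The pointwise bound

**Lemma 1.** *We have $f(u)W\in L^1$ for every $f\in C_c((t_0,\infty))$. The limit $\mu=\lim_{t\to\infty}t^nV(t)$ exists and is finite. For large $t$,*

$$\int_{\{|u-t|<1/t\}}W\le Ct^{-n}.\tag{8}$$

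*Proof.* Test (7) with $X=\chi_\varepsilon x$:

$$\int f(u)\,S:DX=\int\big(G(u)\operatorname{div}X-f'(u)\,T\cdot X\big).$$

The symmetric matrix $DX$ is bounded independently of $\varepsilon$, and $DX\ge\chi_\varepsilon I$. So the right side is bounded, while for $f\ge0$ the left side is at least $k\int\chi_\varepsilon f(u)W$. This proves the first assertion.

Now take $f=F'$ with $F\in C_c^2((t_0,\infty))$, let $\varepsilon\to0$, and subtract $k$ times (6) with $\psi=1$. The terms $kF'(u)W$ cancel, leaving

$$\int\Big(\frac{nF'(u)}W+F''(u)\,x\cdot T\Big)=\int\big(nG(u)-kuF(u)\big)=\int_{t_0}^\infty(zF'-kF)\,V\,dz.$$

The last equality is the layer-cake formula.

Fix $\lambda\in(1,2]$ and a smooth nonincreasing $\eta$ with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[\lambda,\infty)$. For large $\tau$, take $F(z)=z^k\chi(z-t_0)\eta(z/\tau)$. Since $zF'-kF=z^n(z^{-k}F)'$, we get

$$J(\tau):=\int_\tau^{\lambda\tau}z^nV(z)\frac{|\eta'(z/\tau)|}{\tau}\,dz=C_1-\int\Big(\frac{nF'(u)}W+F''(u)\,x\cdot T\Big),\tag{9}$$

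with $C_1$ independent of $\tau$ and $\eta$. Here $|F'|+|F''|\le C_\eta z^{n-2}$, and $F$ is supported in $(t_0,2\tau]$. Since $V$ is nonincreasing,

$$\tau^nV(\lambda\tau)\le J(\tau)\le(\lambda\tau)^nV(\tau).\tag{10}$$

Put $a_j=\int_{\{t_0<u\le2^j\}}u^{n-2}$. With $\lambda=2$ and $\tau=2^{j-1}$, (9) and (10) give $V(2^j)\le C2^{-jn}(1+a_j)$. Therefore

$$a_{j+1}-a_j\le2^{(j+1)(n-2)}V(2^j)\le C4^{-j}(1+a_j).$$

So $(a_j)$ is bounded, that is, $u^{n-2}\in L^1(E_{t_0})$. By dominated convergence in (9), $J(\tau)$ has a finite limit $\mu$ that does not depend on $\eta$ or $\lambda$. Letting $\tau\to\infty$ and then $\lambda\downarrow1$ in (10) gives $t^nV(t)\to\mu$.

In particular, $\int_{E_t}u=tV(t)+\int_t^\infty V\le Ct^{-k}$. Apply (6) with $\psi=1$ and a nondecreasing $F$ such that $F=0$ below $t-2/t$, $F'=1$ on $[t-1/t,t+1/t]$, and $F\le4/t$. It bounds the left side of (8) by $V(t-1/t)+\frac4t\int_{E_{t-2/t}}u\le Ct^{-n}$. ∎

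The next lemma adapts Serrin's height estimate for graphs of constant mean curvature [Se].

**Lemma 2.** *Let $t\ge t_0$, and let $Q$ be a component of $E_t$ with $0\notin\overline Q$. Then $u\le t+2n/t$ on $Q$.*

*Proof.* The set $\overline Q$ is compact in $B\setminus\{0\}$, and $u=t$ on $\partial Q$. Suppose that $m=\max_{\overline Q}u>t+2n/t$. Put $\delta=2n/m<1$, so that $m-\delta>t$. On the graph over $Q\cap\{u>m-\delta\}$, consider

$$\Phi=\tfrac12\big(z-\tfrac kn m\big)^2-\alpha,\qquad\alpha=1/W.$$

By (4) and $|\mathrm{II}|^2\ge z^2/n$,

$$\Delta\Phi=\alpha\Big(|\mathrm{II}|^2-z\big(z-\tfrac knm\big)\Big)\ge\tfrac kn\,\alpha z(m-z)\ge0.$$

At a highest point $\alpha=1$, and on the boundary $z=m-\delta$. The maximum principle gives

$$\tfrac12(m/n)^2-1\le\tfrac12(m/n-\delta)^2=\tfrac12(m/n)^2-2+\tfrac12\delta^2.$$

This contradicts $\delta<1$. ∎

**Proposition 3.** *There is $C_0$ such that $|u(x)|\le C_0/|x|$ on $B\setminus\{0\}$.*

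*Proof.* Let $t$ be large, so that $\{u=t\}\subset B_{r_0/2}$. If $u(x)=t$ and $|x|\ge2/t$, then the ball of radius $1/t$ about $(x,t)$ misses the axis. By (T4), the part of $\Sigma$ in this ball has area at least $ct^{-n}$. By (8), a disjoint family of such balls has at most $C$ members. Hence $\{u=t\}$ is covered by $C$ balls of radius $2/t$, with $C$ independent of $t$.

It follows that the radii $r$ for which $\partial B_r$ meets $\{u=t\}$ form a set of measure at most $C/t$. So do the radii for which $\partial B_r\subset E_t$, because $V(t)\le Ct^{-n}$. Spheres are connected, so there is $r\le C/t$ with $u<t$ on $\partial B_r$.

Lemma 2 applies to every component of $E_t$ outside this sphere. Thus $u(x)\le t+1$ whenever $|x|\ge C/t$. Taking $t=C/|x|$ gives the upper bound near $0$. The same argument applies to $-u$, which also solves (1). ∎

We also need a one-sided form of Finn's boundedness criterion [F]. We prove it by comparison, as he does.

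**Lemma 4.** *If $u$ is unbounded above, then $\limsup_{x\to0}|x|u(x)\ge\frac13$.*

*Proof.* Suppose that $u<1/(3|x|)$ near $0$. For small $r$, consider $v=-2\sqrt{r(|x|-r)}$ on the annulus $r\le|x|\le2r$. In its interior,

$$-\operatorname{div}\frac{Dv}{\sqrt{1+|Dv|^2}}=\Big(k-\frac12\Big)\frac{r^{1/2}}{|x|^{3/2}}>\frac1{3|x|}>u=-\operatorname{div}T.$$

So $u-v$ has no interior maximum. It has no maximum on $|x|=r$ either, because its radial derivative there is $+\infty$. Hence $\max_{\partial B_r}u\le\max_{\partial B_{2r}}u+2r$ for all small $r$. Summing over dyadic multiples of $r$ shows that $u$ is bounded above. ∎

## 4. Every blow-up is a round cylinder

**In Sections 4–6 we assume that $u$ is unbounded above, and we prove (ii).** We do not assume that $u$ is bounded below. Put

$$U_t=\{(y,\zeta)=(tx,\,t(z-t)):(x,z)\in U\}.$$

Off the axis, $\partial U_t$ has mean curvature $1+\zeta/t^2$. The section of $U_t$ at height $\zeta$ is $tE_{t+\zeta/t}$.

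**Proposition 5.** *We have $\mu>0$. Every sequence $t_j\to\infty$ has a subsequence such that, for some $b\in\mathbb R^n$ with $|b|\le k$:*

*(a) $t_jE_{t_j}\to B_k(b)$ in $L^1$, and each compact subset of $B_k(b)\setminus\{0\}$ lies in $t_jE_{t_j}$ for large $j$;*

*(b) off the axis, $\partial U_{t_j}\to\partial B_k(b)\times\mathbb R$ locally smoothly and with multiplicity one, and the outer normals converge.*

*Proof.* **Step 1: the limit is a product.** By (5) and Proposition 3, $U_t$ is $(C_0/\varepsilon)$-minimal in $\{\varepsilon<|y|<tr_0\}\times\mathbb R$ for each $\varepsilon>0$. So a diagonal subsequence of $U_{t_j}$ converges off the axis in the sense of (T2).

For $\zeta$ in a bounded interval and $j$ large, the sections of $U_{t_j}$ are nested and lie in $B_{2C_0}$. By Lemma 1 their volumes tend to $\mu$, uniformly in $\zeta$. So they differ from $t_jE_{t_j}$ by sets of measure $o(1)$. The limit is therefore $\Omega\times\mathbb R$, where $\Omega$ is bounded, $|\Omega|=\mu$, and $t_jE_{t_j}\to\Omega$ in $L^1$.

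By (8), $\Omega$ has finite perimeter in $\mathbb R^n\setminus\{0\}$. Since $\int|D\chi_\varepsilon|\to0$, it has finite perimeter in $\mathbb R^n$.

The boundaries converge off the axis. So, off the axis, compact subsets of the interior of $\Omega\times\mathbb R$ eventually lie inside $U_{t_j}$, and compact subsets of the exterior eventually lie outside.

**Step 2: $\Omega$ is a union of balls.** For $Y$ compactly supported off the axis and $t$ large,

$$\int_{\partial U_t}\operatorname{div}_{\partial U_t}Y=\int_{\partial U_t}(1+\zeta/t^2)\,Y\cdot\nu_{U_t}.$$

Take $Y=\varphi(\zeta)(X(y),0)$ and pass to the limit by (T2). This gives (3) for fields $X$ that vanish near $0$.

If only $X(0)=0$, the fields $\chi_\varepsilon X$ have uniformly bounded gradients, so (3) follows by dominated convergence. If $X$ is constant near $\overline\Omega$, both sides of (3) vanish. By linearity, (3) holds for all $X$. By (T5), $\Omega$ is a finite union of disjoint open balls of radius $k$.

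**Step 3: no two of the balls touch.** Suppose that two touch at $y_0$, possibly with $y_0=0$. Take $y$ on one of the two spheres, at a small distance $d>0$ from $y_0$. Then $|y|\ge d$, and $\Omega\times\mathbb R$ is $(2C_0/d)$-minimal outside $\overline B_{d/2}\times\mathbb R$. So (T1) applies to the ball $\mathbf B_{cd}$ about $(y,0)$, with a small $c$ independent of $d$. It gives

$$|\mathbf B_{cd}\setminus(\Omega\times\mathbb R)|\ge c'd^{n+1}.$$

But the gap between the two tangent balls has width $O(d^2)$ there, so this volume is $O(d^{n+2})$. This is a contradiction for small $d$.

**Step 4: each closed ball contains $0$.** Suppose that $B_k(b)$ is one of the balls and that $|b|>k$. By Step 3 there is $\rho>k$ such that $\overline B_\rho(b)$ misses $0$ and the other closed balls. For large $j$, the sphere $\partial B_\rho(b)\times\{0\}$ lies outside $U_{t_j}$, and the point $(b,3n)$ lies inside.

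Thus $u(b/t_j)>t_j+3n/t_j$, and the component of $E_{t_j}$ containing $b/t_j$ lies in $t_j^{-1}B_\rho(b)$. This contradicts Lemma 2.

**Step 5: conclusion.** By Steps 3 and 4, $\Omega$ is empty or is a single ball $B_k(b)$ with $|b|\le k$.

Lemma 4 provides $x_j\to0$ with $\frac14\le|x_j|u(x_j)\le C_0$. For the particular sequence $t_j=u(x_j)$, the points $(t_jx_j,0)\in\partial U_{t_j}$ accumulate off the axis. The limit for this sequence therefore has nonempty boundary, and so $\mu>0$.

Since $|\Omega|=\mu$ for every sequence, $\Omega$ is always one ball. This proves (a). Part (b) follows from the $C^{1,\gamma}$ convergence in (T2) and Schauder estimates for the equation $H=1+\zeta/t^2$. ∎

## 5. The cylinder is centred

If $b\ne0$, then $u$ is large near the origin in almost a half-space of directions. The next lemma turns this into a sign for the horizontal flux. Its cutoff function varies almost only in the direction $e$, so the main error term has a favourable sign.

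**Lemma 6.** *Let $e$ be a unit vector. Suppose that for each $\delta\in(0,1)$ there are radii $r_j\to0$ such that the minimum of $u$ on the cap*

$$\{|x|=r_j,\ x\cdot e\ge\delta r_j\}$$

*tends to $+\infty$. Then*

$$\int g(u)\,T\cdot e\ge0\qquad\text{for all }0\le g\in C_c((t_0,\infty)).$$

*Proof.* Fix $0\le f\in C_c^1((t_0,\infty))$. Apply (6) with $F(z)=\int_0^zf$ and a standard cutoff $\psi$ between $B_r$ and $B_{2r}$. Proposition 3 then gives, for small $r$,

$$\int_{B_r}f(u)W\le C_fr^{n-1}.\tag{11}$$

Fix $\delta$, and let $r=r_j$ with $j$ so large that $u>\max\operatorname{supp}f$ near the cap. Define

$$\ell(x)=\frac{3\delta|x|-x\cdot e}{\delta r},\qquad\varphi=\chi(\ell)\ \text{ in }B_r,\qquad\varphi=1\ \text{ outside }B_r.$$

Then $\varphi$ vanishes near $0$. It is smooth off the cap, because $\ell>2$ on the rest of $\partial B_r$. Hence $\varphi f(u)Se$ is a $C^1$ field with compact support in $B\setminus\{0\}$.

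Write $\hat x=x/|x|$. Since $0\le S\le WI$, completing the square gives

$$Se\cdot(e-3\delta\hat x)\ge-\tfrac94\delta^2\,S\hat x\cdot\hat x\ge-\tfrac94\delta^2W.$$

By (7) and (11),

$$\int\varphi\,\big(f'(u)T+D(G(u))\big)\cdot e=\frac1{\delta r}\int_{B_r}f(u)\chi'(\ell)\,Se\cdot(e-3\delta\hat x)\ge-C_f\,\delta\,r^{n-2}.$$

The function $G(u)$ is bounded, vanishes near $\partial B$, and has integrable gradient by Lemma 1. So $\int D(G(u))=0$. Letting $j\to\infty$ and then $\delta\to0$, we obtain

$$\int f'(u)\,T\cdot e\ge0.$$

Finally take $f(z)=(1-\chi(z/\tau))\int_0^zg$. Then $f'\to g$ uniformly as $\tau\to\infty$, and the lemma follows. ∎

**Proposition 7.** *In Proposition 5, $b=0$.*

*Proof.* Let $\beta(t)$ be the barycentre of $E_t$. In Proposition 5 we have $t_j\beta(t_j)\to b$. So we must show that $a:=\limsup_{t\to\infty}t|\beta(t)|$, which is at most $k$, is zero.

Consider the bounded vector field

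$$\mathcal R(x)=u(x)\big(x-\beta(u(x))\big)+kT(x),\qquad x\in E_{t_0}.$$

We claim that

$$\int_{E_t}|\mathcal R|=o(t^{-n}).\tag{12}$$

Suppose that $t_j=u(x_j)\to\infty$ and $t_j|x_j|\ge\varepsilon>0$. Along a subsequence, Proposition 5(b) gives $t_jx_j\to y\in\partial B_k(b)$ and $-T(x_j)\to(y-b)/k$. So $\mathcal R(x_j)\to0$. This shows that $\mathcal R\to0$ uniformly on $E_t\setminus B_{\varepsilon/t}$ as $t\to\infty$. Since $V(t)\le Ct^{-n}$ and $|B_{\varepsilon/t}|=C\varepsilon^nt^{-n}$, (12) follows.

Now suppose that $a>0$. Choose a sequence $t_j$ as in Proposition 5 with $b=ae$ and $|e|=1$. For $\delta\in(0,1)$, the cap $\{|y|=a\delta,\ y\cdot e\ge a\delta^2\}$ lies in $B_k(b)\setminus\{0\}$, because $|y-b|^2\le a^2(1-\delta^2)$ on it. By Proposition 5(a), Lemma 6 applies with $r_j=a\delta/t_j$.

By approximation we may take $g(z)=z^{-1}\mathbf 1_{\{z>t\}}$ in that lemma. Using (12) and the definition of $a$, we get

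$$\begin{aligned}0\le k\int_{E_t}\frac{T\cdot e}{u}&=\int_{E_t}\big(\beta(u)-x\big)\cdot e+o(t^{-n-1})\\&\le(a+o(1))\int_{E_t}\frac1u-V(t)\,\beta(t)\cdot e+o(t^{-n-1}).\end{aligned}$$

By Lemma 1,

$$\int_{E_t}\frac1u=\frac{V(t)}t-\int_t^\infty\frac{V(z)}{z^2}\,dz=\Big(\frac n{n+1}\mu+o(1)\Big)t^{-n-1}.$$

Multiply the inequality by $t^{n+1}$ and let $t=t_j\to\infty$. The result is $0\le\frac n{n+1}a\mu-a\mu$, which is false. ∎

### The geometric assertions of (ii)

The limit in Proposition 5 is now unique, so the convergence holds as $t\to\infty$. By (a), $u>t$ on the sphere $|x|=k/(2t)$ for all large $t$. In other words, $u(x)>k/(2|x|)$ near $0$. In particular $u(x)\to+\infty$ as $x\to0$.

For fixed $L$ and large $t$, the part of the rescaled graph with $|\zeta|\le L$ therefore lies in $\{k/4\le|y|\le2C_0\}$. By (b), all of this part is a single graph over $\partial B_k\times[-L,L]$, and the graph function tends to zero with all derivatives.

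Its slice at $\zeta=0$ is $t\{u=t\}$. So $\{u=t\}$ bounds a smooth body $K_t\Subset B$ with positive principal curvatures and with $0\in\operatorname{int}K_t$. Also $Du\ne0$ on $\partial K_t$, because $N$ is nearly horizontal there.

The function $u-t$ has no zero on the connected sets $\operatorname{int}K_t\setminus\{0\}$ and $B\setminus K_t$. It is positive near $0$ and negative near $\partial B$. Hence $E_t=\operatorname{int}K_t\setminus\{0\}$, and the statements about its boundaries follow. Only (2) remains.

## 6. The expansion

### 6.1. The equation for the support function

For large $t$, let $h(t,\omega)$, $\omega\in\mathbb S^k$, be the support function of $K_t$. It is smooth in both variables. In this section $\nabla$, $\Delta$ and the $L^2$ norm $\|\cdot\|$ refer to $\mathbb S^k$, and a bar denotes the average over $\mathbb S^k$. Put

$$s=t^2/2,\qquad q=th,\qquad p=h_t,\qquad M=\nabla^2q+qI.$$

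A prime denotes $\partial_s$. The section of $U_t$ at height $\zeta$ has support function $th(t+\zeta/t,\omega)$, which tends to $k$ smoothly in $(\zeta,\omega)$. Hence $q\to k$ and $p\to0$ in $C^\infty(\mathbb S^k)$ as $s\to\infty$.

Parametrize $\Sigma$ by $X(t,\omega)=(h\omega+\nabla h,\,t)$, and put $\phi=-\arctan p$. Then $N=(\cos\phi\,\omega,\sin\phi)$. The tangent space is the orthogonal sum of $T_\omega\mathbb S^k$ and the line spanned by the unit vector $\mathbf v=(-\sin\phi\,\omega,\cos\phi)$. We have

$$dX|_{T_\omega\mathbb S^k}=M/t,\qquad\mathbf v=\cos\phi\;dX\big(\partial_t-tM^{-1}\nabla p\big),\qquad dN=\cos\phi\,d\omega+\mathbf v\,d\phi.$$

Taking the trace of $dN\circ dX^{-1}$ turns $H=t$ into

$$t=\cos\phi\,\big(t\operatorname{tr}M^{-1}+\phi_t-tM^{-1}\nabla p\cdot\nabla\phi\big).$$

Together with the definition of $q$, this gives

$$q'=p+\frac q{2s},\qquad p'=(1+p^2)\operatorname{tr}M^{-1}+M^{-1}\nabla p\cdot\nabla p-(1+p^2)^{3/2}.\tag{13}$$

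Since $u\to+\infty$, Lemma 6 now applies to every unit vector $e$, so its inequality is an equality. By the coarea formula and continuity in $t$, we get $\int_{\partial K_t}T/|Du|=0$ for all large $t$. Here $T/|Du|=-\sin\phi\,\omega$, and the area element is $t^{-k}\det M\,d\omega$. Thus

$$\int_{\mathbb S^k}\frac{p\,\det M}{\sqrt{1+p^2}}\;\omega\,d\omega=0.\tag{14}$$

### 6.2. Angular decay

Let $\Pi$ be the projection onto spherical harmonics of degree at least $2$. Put

$$\xi=\Pi q,\qquad\mathcal D(s)=\big(\|\Delta\xi\|^2+\|\nabla p\|^2\big)^{1/2}.$$

The operator $\nabla^2+I$ annihilates harmonics of degree one, so $M-\bar qI=\nabla^2\xi+\xi I$. The Bochner formula and the Poincaré inequality give

$$\|M-\bar qI\|+\|\nabla\xi\|+\|p-\bar p\|\le C\mathcal D.$$

Both $(M,p,\nabla p)$ and $(\bar qI,\bar p,0)$ tend uniformly to $(kI,0,0)$. The mean value theorem between these two points turns the second equation of (13) into

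$$p'=g(\bar q,\bar p)-k^{-2}(\Delta+k)\xi+o(\mathcal D)\quad\text{in }L^2(\mathbb S^k),\tag{15}$$

where from now on

$$g(q,p)=\frac{k(1+p^2)}q-(1+p^2)^{3/2}.$$

In the same way, the scalar factor in (14) equals a function of $s$, plus $k^k(p-\bar p)$, plus an error $o(\mathcal D)$ in $L^2$. So (14) says that the degree-one part of $p$ is $o(\mathcal D)$. Therefore $\|\nabla\Pi p\|^2=\|\nabla p\|^2+o(\mathcal D^2)$.

Now consider

$$\Psi(s)=\int_{\mathbb S^k}\nabla\xi\cdot\nabla p,\qquad|\Psi|\le C\mathcal D^2.$$

From $\xi'=\Pi p+\xi/(2s)$ and (15),

$$\Psi'=\|\nabla\Pi p\|^2+\frac\Psi{2s}-\int_{\mathbb S^k}p'\Delta\xi=\|\nabla p\|^2+\frac1{k^2}\int_{\mathbb S^k}\Delta\xi\,(\Delta+k)\xi+o(\mathcal D^2).$$

On the range of $\Pi$, the eigenvalues of $-\Delta$ are at least $2(k+1)$. So the last integral is at least $\frac12\|\Delta\xi\|^2$. For large $s$ we conclude that

$$\Psi'\ge\frac{\mathcal D^2}{4k^2}\ge c|\Psi|.$$

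Since $\Psi\to0$, this forces $\Psi\le0$, then $|\Psi|\le Ce^{-cs}$, and then $\int_s^\infty\mathcal D^2\le Ce^{-cs}$. By Cauchy–Schwarz on unit intervals, $\int_s^\infty\mathcal D$ also decays exponentially.

By (13), $\big(s^{-1/2}(q-\bar q)\big)'=s^{-1/2}(p-\bar p)$. Integrating from infinity gives $\|q-\bar q\|\le C\int_s^\infty\mathcal D$. Since $\nabla q$ is bounded, $\sup|q-\bar q|^{k+2}\le C\|q-\bar q\|^2$. Thus, with a smaller $c$,

$$\sup_{\mathbb S^k}|q-\bar q|+\int_s^\infty\mathcal D\le Ce^{-cs}.\tag{16}$$

### 6.3. The averages

Averaging the first equation of (13) and equation (15) gives

$$\bar q'=\bar p+\frac{\bar q}{2s},\qquad\bar p'=g(\bar q,\bar p)+O(\mathcal D).$$

Define an approximate solution $Z_*=(q_*,p_*)$ by

$$q_*=k-\frac{k^2(k+4)}{8s^2},\qquad p_*=q_*'-\frac{q_*}{2s}=-\frac k{2s}+O(s^{-3}).$$

Both $p_*'$ and $g(Z_*)$ equal $k/(2s^2)+O(s^{-4})$.

Put $Z_0=(k,0)$ and $Y=(\bar q,\bar p)-Z_*$, so that $Y\to0$. At $Z_0$ we have $g=0$, $g_{pq}=0$ and $g_{pp}=-1$. Taylor's formula for a second difference gives

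$$g(Z_*+Y)-g(Z_*)-g(Z_0+Y)=D^2g(Z_0)[Z_*-Z_0,Y]+o\Big(\frac{|Y|}s\Big)=\frac{kY_2}{2s}+o\Big(\frac{|Y|}s\Big).$$

Consequently

$$Y'=\big(Y_2,\ g(Z_0+Y)\big)+\frac{(Y_1,\,kY_2)}{2s}+o\Big(\frac{|Y|}s\Big)+O(s^{-4}+\mathcal D).\tag{17}$$

The autonomous system $(q,p)'=(p,g(q,p))$ describes Delaunay surfaces. Direct differentiation shows that it preserves the classical quantity

$$\mathcal J(q,p)=\frac{q^n}n-\frac{q^k}{\sqrt{1+p^2}}.$$

At $Z_0$, the gradient of $\mathcal J$ vanishes and its Hessian is $\operatorname{diag}(k^{k-1},k^k)$. So $\mathcal L=\mathcal J(Z_0+Y)-\mathcal J(Z_0)$ is comparable to $|Y|^2$. The first term of (17) does not contribute to $\mathcal L'$. Hence, for large $s$,

$$\mathcal L'\ge\frac{k^{k-1}Y_1^2+k^{k+1}Y_2^2}{2s}-o\Big(\frac{|Y|^2}s\Big)-C|Y|(s^{-4}+\mathcal D)\ge-C\sqrt{\mathcal L}\,(s^{-4}+\mathcal D).$$

Thus $(\sqrt{\mathcal L+\varepsilon})'\ge-C(s^{-4}+\mathcal D)$ for every $\varepsilon>0$. Integrate from $s$ to $\infty$, use $\mathcal L\to0$ and (16), and let $\varepsilon\to0$. This gives $|Y|=O(s^{-3})$.

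By (16) again, $q=q_*+O(s^{-3})$ uniformly on $\mathbb S^k$. Every point of $\partial K_t$ has norm between $\min_\omega h$ and $\max_\omega h$. So for $x$ near $0$ and $t=u(x)$,

$$t|x|=k-\frac{k^2(k+4)}{2t^4}+O(t^{-6}).$$

In particular $t^{-4}=k^{-4}|x|^4+O(|x|^8)$. Substituting this back gives

$$u(x)=\frac k{|x|}-\frac{k+4}{2k^2}|x|^3+O(|x|^5).$$

This is (2), and the proof of (ii) is complete.

**Remark (all orders).** Take instead $q_*=k+\sum_{j=1}^mc_js^{-2j}$ and $p_*=q_*'-q_*/(2s)$. Then $p_*'-g(Z_*)$ is a power series in $s^{-2}$ in which $c_j$ first appears through the term $c_js^{-2j}/k$. So the $c_j$ can be chosen successively, depending only on $n$, to make this residual $O(s^{-2m-2})$. The same argument gives $q=q_*+O(s^{-2m-1})$. Hence all solutions of type (ii) share one complete expansion in the powers $|x|^{4j-1}$, and the remainder in (2) is $O(|x|^7)$.

## 7. Bounded solutions and the end of the proof

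Suppose that $|u|\le\Lambda$ on $B\setminus\{0\}$.

**The weak extension.** Use (6) with $\psi\in C_c^1(B)$ and a bounded nondecreasing $F$ equal to $z$ on $[-\Lambda,\Lambda]$. It gives $W\in L^1_{\rm loc}(B)$. The functions $u$ and $T$ are bounded, and $\int|D\chi_\varepsilon|\to0$. Multiplying test functions by $\chi_\varepsilon$ therefore shows that $u\in W^{1,1}_{\rm loc}(B_R)$ and that (1) holds in distributions on $B_R$. The uniqueness statements in (i) are immediate. It remains to prove that $u$ has a limit at $0$ when $n\le7$.

**Regularity of $\partial U$.** The set $U$ has locally finite perimeter in $B\times\mathbb R$, and the axis is $\mathcal H^n$-null. So $\partial U$ is the closure of $\Sigma$ in $B\times\mathbb R$. Repeat the proof of (5) with the field $\chi_\varepsilon N$, whose divergence is $\chi_\varepsilon u-T\cdot D\chi_\varepsilon$, and let $\varepsilon\to0$. This shows that $U$ is $\Lambda$-minimal in all of $B\times\mathbb R$. By (T3), $\partial U$ is a $C^{1,\gamma}$ hypersurface if $n\le6$.

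The same holds if $n=7$. Otherwise (T3) gives a minimizing blow-up cone whose singular set is discrete and contains the vertex, and so consists of the vertex alone. The cone is a limit of subgraphs, so the vertical component $\alpha$ of its normal is nonnegative. Since $\alpha$ is homogeneous of degree zero, (4) gives $\Delta\alpha=-|\mathrm{II}|^2\alpha\le0$ on the compact link. Thus $\alpha$ is constant on each component of the link, and $|\mathrm{II}|^2\alpha=0$. There are two cases.

- If $\alpha\equiv0$, the cone is invariant under vertical translations. It is then singular along a line, a contradiction.
- If $\alpha>0$ on some component, that component is an equator. Any other component would lie in an open hemisphere. This is impossible, because linear functions have mean zero on a closed minimal hypersurface of the sphere. So the cone is a half-space, again a contradiction.

**Continuity.** In rotated coordinates, $U$ is locally the subgraph of a $C^{1,\gamma}$ function $w$. Comparing $w$ with $w\pm\varepsilon\varphi$ for test functions $\varphi$ shows that the distribution $\operatorname{div}\big(Dw/\sqrt{1+|Dw|^2}\big)$ is a function bounded by $\Lambda$. Off the axis, and hence almost everywhere, it equals $-z$. This is an affine function of the new coordinates and $w$. By Schauder theory and [Mo], $\partial U$ is real analytic.

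Suppose that $\liminf_{x\to0}u<\limsup_{x\to0}u$. Punctured balls are connected, so $\partial U$ contains the segment of the axis between these two heights. By the identity theorem, a closed analytic hypersurface of $B\times\mathbb R$ that contains a segment of the axis contains the whole axis. This contradicts $|u|\le\Lambda$. So $u$ has a limit at $0$, and (i) is proved.

**Proof of the Theorem.** If $u$ is bounded near $0$, this section gives (i). If $u$ is unbounded above near $0$, Sections 4–6 give (ii), since $r_0$ was arbitrary. Otherwise $-u$ is unbounded above, which gives (iii). The three cases are mutually exclusive. ∎

**Remark (continuity cannot be improved to Lipschitz continuity).** Finn asked whether bounded singularities of (1) are classically removable; see [F] and [DLLM, §1.2]. They need not be. By the Cauchy–Kovalevskaya theorem, there is an analytic function $w(x',z)$ near $0\in\mathbb R^k\times\mathbb R$ with

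$$\operatorname{div}\frac{Dw}{\sqrt{1+|Dw|^2}}=-z,\qquad w(x',0)=0,\qquad w_z(x',0)=-\frac{|x'|^2}{2n}.$$

Its Taylor series begins with $-(3z|x'|^2+z^3)/(6n)$, so $w_z<0$ in a punctured neighbourhood of $0$. Hence the region $\{x_1<w(x',z)\}$ is locally a subgraph $\{z<u(x_1,x')\}$, with $u$ continuous near $0$ and analytic away from $0$. Its boundary has mean curvature $z$, so $u$ solves (1) in a punctured ball. But $u(x_1,0)\sim-(6nx_1)^{1/3}$ as $x_1\to0$.
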